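\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Topology of $1$-complete foliations]{Topological characterization of $1$-complete semiholomorphic foliations of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the analogue, for Levi flat manifolds, of Eliashberg's topological characterization of Stein manifolds. Let $M$ be a compact connected orientable manifold with boundary, of dimension $2n+1\ge7$. Its interior is diffeomorphic to a closed Levi flat hypersurface of a Stein manifold if and only if $M$ is almost contact and $(M,\p M)$ is $(n-1)$-connected. The same condition is equivalent to the existence of a $1$-complete semiholomorphic foliation of type $(n,1)$, and every homotopy class of almost contact structures is realized. For simply connected $M$ we also settle the real analytic case, where the answer is different: the pair must be $n$-connected.
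\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent A manifold $X$ of dimension $2n+d$ with a smooth foliation whose leaves are complex $n$-manifolds is called a \emph{semiholomorphic foliation of type} $(n,d)$. Mongodi and Tomassini \cite{MT} singled out the $1$-complete ones as the counterpart of Stein manifolds. For real analytic strongly $1$-complete foliations they obtained a CR embedding in $\C^N$, and deduced a theorem of Andreotti--Frankel type: $H_j(X;\Z)=0$ for $j>n+d$. This paper addresses the converse question. Which manifolds carry such a foliation?

For $d=0$ the answer is Eliashberg's theorem \cite{El}. In complex dimension $n\ge3$, an almost complex structure and a handle decomposition with indices at most $n$ are all that a Stein structure requires. Gompf \cite{Go} and Forstneri\v c and Slapar \cite{FS} developed this further, and Cieliebak and Eliashberg \cite{CE} treated one-parameter families. The work on $d\ge1$ that we know of starts from a given foliation and studies its function theory: see \cite{FL} for Stein neighbourhoods, \cite{MT2} for the Oka principle and \cite{JY} for the leafwise $\bar\p$-equation.

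We answer the question for $d=1$, $n\ge3$, and $X$ the interior of a compact connected orientable manifold $M$. We prove that
\begin{itemize}
\item[1)] $X$ carries a $1$-complete semiholomorphic foliation if and only if $M$ is almost contact and has a handle decomposition with indices at most $n+1$;
\item[2)] in that case $X$ is diffeomorphic to a closed Levi flat hypersurface of a Stein manifold, with any prescribed homotopy class of almost contact structures;
\item[3)] if $M$ is simply connected, the foliation can be chosen real analytic if and only if, in addition, the handles of index $n+1$ can be dispensed with.
\end{itemize}
(See Theorems \ref{main} and \ref{anal}.) For instance, $S^{n+1}\times\R^n$ is a smooth closed Levi flat hypersurface of a Stein manifold, but it has no real analytic $1$-complete foliation of codimension one. Thus the homological bound of \cite{MT} is sharp for smooth foliations, and it improves by one degree for simply connected real analytic ones.

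The difficulty lies in the handles of index $n+1$. A $1$-complete family of Stein manifolds over an interval has no homology in that degree (Lemma \ref{simple}), so the parametric Stein theory alone cannot produce them. We obtain them from holonomy. In Section \ref{caps} we complexify the leaves of a Reeb component and get an explicit smooth Levi flat \emph{cap}. In Section \ref{split} we show that removing finitely many caps from $M$ leaves a union of product \emph{blocks}. The Stein structures that the caps impose at the two ends of a block need not be homotopic. In Section \ref{blocks} we connect them nevertheless, by letting handles leave and re-enter the leaves. This step rests on the flexibility theorems of \cite{CE} and on Lazarev's flexible subdomains \cite{La}. The pieces are assembled in Section \ref{exist}, and Section \ref{ancase} deals with real analytic foliations.

We do not treat $n\le2$, $d\ge2$, or manifolds of infinite topological type.

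\section{Preliminaries}

\subsection{Complete foliations}
Let $X$ be a semiholomorphic foliation of type $(n,1)$, with distinguished coordinates $(z_j,t_j)\in\C^n\times\R$. Following \cite{MT}, we call $X$ \emph{tangentially $1$-complete} if it has a smooth exhaustion function that is strictly plurisubharmonic on the leaves. We call it \emph{strongly $1$-complete} if moreover the transverse bundle has a metric $\{\lambda_j\,dt_j^2\}$ such that
$$
i\p\bar\p\log\lambda_j-i\p\log\lambda_j\wedge\bar\p\log\lambda_j>0
$$
along the leaves. Equivalently, $1/\lambda_j$ is strictly plurisuperharmonic on the leaves.

A submanifold of a complex manifold is \emph{Levi flat of type $(n,1)$} if it has dimension $2n+1$ and its complex tangent spaces form an integrable distribution of complex rank $n$. ``Closed'' means closed as a subset.

We shall use twice the following elementary fact. At a critical point of a strictly plurisubharmonic function of $n$ variables, the real Hessian has at least $n$ positive eigenvalues. Otherwise it would be nonpositive on a real subspace of dimension $n+1$, and hence on a complex line.

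An \emph{almost contact structure} on a $(2n+1)$-manifold $M$ is a cooriented hyperplane field together with a complex structure on it. It determines an orientation of $M$. An orientable semiholomorphic foliation of type $(n,1)$ has such a structure.

\begin{remark}\label{plane}
If $M$ has the homotopy type of a complex of dimension less than $2n$, any two sections of its unit tangent bundle are homotopic. An almost contact structure can then be deformed so that its hyperplane field is any prescribed cooriented one.
\end{remark}

\subsection{Handles}
Corners are rounded without further mention. We need the following result of Wall \cite[Theorem 3]{Wa}.

\begin{theorem}\label{wall}
Let $W$ be a compact connected $m$-manifold with $\p W=\p_0W\sqcup\p_1W$, where $\p_1W$ may be empty. If $(W,\p_0W)$ is $k$-connected and $k\le m-4$, then $W$ is obtained from $\p_1W$ by attaching handles of index at most $m-k-1$.
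\end{theorem}

The converse holds for all $k$, as one sees from the dual handle decomposition.

\subsection{Stein and Weinstein domains}
A \emph{Stein domain} is a compact regular sublevel set of a strictly plurisubharmonic function on a complex manifold.

A \emph{Stein structure} on a compact $2n$-manifold $V$ is a complex structure $J$ together with a strictly plurisubharmonic generalized Morse function $\varphi\le0$ having $\p V=\{\varphi=0\}$ as a regular level. It has an associated Weinstein structure. For Weinstein structures and their flexibility we refer to \cite{CE}; they enter only through the statements below. We identify nondegenerate $2$-forms with almost complex structures, up to homotopy. Let $n\ge3$.

\begin{itemize}
\item[(S1)] (\cite{El}, \cite[Chapter 8]{CE}.) Let $V$ be obtained from a possibly empty domain $A\subset\Int V$ by attaching handles of index at most $n$. Let $J$ be an almost complex structure on $V$ which is integrable near $A$ and makes $A$ a Stein domain. Then $J$ is homotopic, relative to a neighbourhood of $A$, to a Stein structure for which $A$ is a regular sublevel set.
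\item[(S2)] (\cite[Theorem 1.1]{CE}; see also \cite[Theorem 1.1]{CE2}.) Every Weinstein structure on $V$ is homotopic to one associated with a Stein structure, through Weinstein structures with the same function up to a reparametrization of its values. Every Weinstein homotopy joining two Stein structures is homotopic, with fixed endpoints, to a Stein homotopy.
\item[(S3)] (\cite[Theorems 14.3 and 14.5]{CE}.) Every path of nondegenerate $2$-forms joining two flexible Weinstein structures on $V$ is homotopic, with fixed endpoints, to the path underlying a Weinstein homotopy between them.
\item[(S4)] (\cite[Section 1.2]{La}.) Every Weinstein structure on $V$ is homotopic to one that has a flexible regular sublevel set $F$ such that $V\setminus\Int F$ is a smoothly trivial cobordism.
\item[(S5)] (\cite{Ha}.) Let $D$ be a compact strictly pseudoconvex domain with smooth boundary in a Stein manifold $Z$. Every complex structure on $D$ sufficiently $C^\infty$-close to the given one is induced by an embedding $D\to Z$ close to the inclusion.
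\end{itemize}

\section{Blocks}\label{blocks}

\subsection{Strips and chains}
A \emph{strip} consists of a complex $n$-manifold $Z$ and a smooth function $\Phi$ on $Z\times[a,b]$ such that
\begin{itemize}
\item[a)] $\Phi(\cdot,t)$ is strictly plurisubharmonic, and is independent of $t$ near $a$ and near $b$;
\item[b)] the \emph{total space} $\{\Phi\le0\}$ is compact, and $d\Phi\ne0$ on $\{\Phi=0\}$.
\end{itemize}
Its \emph{ends} are the Stein domains $\{\Phi(\cdot,a)\le0\}$ and $\{\Phi(\cdot,b)\le0\}$.

A \emph{chain} is a finite sequence of strips over consecutive intervals, in which neighbourhoods of consecutive ends are identified by biholomorphisms that preserve $\Phi$. Its total space is the union of those of the strips, and it is foliated by the levels of $t$.

We use two kinds of strips.

In an \emph{isotopy}, $0$ is a regular value of every $\Phi(\cdot,t)$, so the total space is a product. Linear interpolation between two strictly plurisubharmonic defining functions of the same domain is an isotopy. Hence only the end domains, and not the functions, have to be matched when we form a chain.

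An \emph{inclusion} joins two regular sublevel sets $V=\{\varphi\le c\}$ and $A=\{\varphi\le c'\}$, $c'<c$, of one strictly plurisubharmonic function. Here
$$
\Phi=\varphi(z)-\rho(t),
$$
where $\rho=c$ near $a$, $\rho=c'$ near $b$, and $\rho'<0$ wherever $c'<\rho<c$. The interval may also be reversed. Choose $m$ with $c'<\rho(m)<c$. The total space is diffeomorphic, relative to its ends, to
$$
(V\times[a,m])\cup(A\times[m,b]).
$$
Indeed, the flow of $\nabla\varphi+\beta(t)\p_t$ is transverse to the lateral boundaries of both regions and carries one to the other, if $\beta\ge0$ is positive where $\rho'<0$ and vanishes near $a$ and $b$.

Stein homotopies change the complex structure, but they can be replaced by chains.

\begin{lemma}\label{hom}
Let $(J_s,\varphi_s)$, $0\le s\le1$, be a Stein homotopy on $V$. Let $\eta>0$ be so small that no $\varphi_s$ has a critical value in $[-\eta,0]$, and put $V_s=\{\varphi_s\le-\eta\}$. Then $(V_0,J_0)$ and $(V_1,J_1)$ are the ends of a chain of isotopies. Its total space can be identified with $V\times[0,1]$ in such a way that the complex structures of the slices form a path homotopic to $(J_s)$.
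\end{lemma}

\begin{proof}
Fix $s$ and apply (S5) to $D=\{\varphi_s\le-\eta/2\}$ in the Stein manifold $(\Int V,J_s)$. For $s'$ near $s$ we get an embedding $e:D\to\Int V$, close to the inclusion, with $e^*J_s=J_{s'}$.

On $Z=\{\varphi_s<-3\eta/4\}$ the function $\varphi_{s'}\circ e^{-1}$ is $C^2$-close to $\varphi_s$. Linear interpolation between these two functions, with $\eta$ added, is therefore an isotopy in $(Z,J_s)$. It joins $V_s$ to $e(V_{s'})$, which is biholomorphic to $(V_{s'},J_{s'})$. Its slices can be identified with $V_s$ by diffeomorphisms close to the identity, so all the complex structures involved are close to $J_s$. By compactness, finitely many such steps lead from $s=0$ to $s=1$.
\end{proof}

\subsection{Realization of blocks}
Let $V$ be a compact oriented $2n$-manifold, and let $A_0,A_1\subset\Int V$ be compact domains. Suppose that $V$ is obtained from each $A_i$ by attaching handles of index at most $n$. We then call $V\times[0,1]$ a \emph{block}, with \emph{ends} $A_0\times\{0\}$ and $A_1\times\{1\}$, and denote it by $(V;A_0,A_1)$. Blocks will be glued along their ends only.

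\begin{proposition}\label{real}
Let $n\ge3$ and let $(V;A_0,A_1)$ be a block. Let $(J_t)$ be a path of almost complex structures on $V$ such that, for $i=0,1$, $J_i$ is integrable near $A_i$ and makes $A_i$ a Stein domain. Then there is a chain with ends $(A_0,J_0)$ and $(A_1,J_1)$ whose total space is diffeomorphic to the block relative to the ends. Under this diffeomorphism its almost contact structure is homotopic to $(TV,J_t)$, relative to the ends.
\end{proposition}

\begin{proof}
We may assume that $V$ is connected. By (S1) we may assume that $J_0$ and $J_1$ are Stein structures on $V$, with $A_i$ a regular sublevel set for $J_i$.

By (S4) and (S2), $J_i$ is Stein homotopic to a structure $J_i'$ having a regular sublevel set $F_i$ with two properties: $V\setminus\Int F_i$ is a trivial cobordism, and $(F_i,J'_i)$ is Weinstein homotopic to a flexible domain.

Shrinking $V$ along the trivial cobordism gives a diffeomorphism $g_i:V\to F_i$ isotopic to the identity through embeddings. The Stein homotopy, followed by this isotopy, gives a path $\gamma_i$ of almost complex structures from $J_i$ to $g_i^*J_i'$. By (S3) and (S2), there is a Stein homotopy from $g_0^*J_0'$ to $g_1^*J_1'$ in the homotopy class of the path $\gamma_0^{-1}\cdot(J_t)\cdot\gamma_1$.

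Consider the sequence
\begin{multline*}
A_0\subset(V,J_0)\sim(V,J'_0)\supset(F_0,J_0')\\
\sim(F_1,J_1')\subset(V,J_1')\sim(V,J_1)\supset A_1,
\end{multline*}
in which $\sim$ stands for a Stein homotopy. Shrink the copies of $V$ and $F_i$ slightly, as in Lemma \ref{hom}. Replace each $\sim$ by a chain of isotopies, and each $\subset$ or $\supset$ by an inclusion. This is a chain with the required ends.

Since $V\setminus\Int F_i$ is trivial, the part of the chain from $(V,J_0)$ to $(V,J_1)$ is diffeomorphic to $V\times[0,1]$. It represents the path
$$
\gamma_0\cdot\gamma_0^{-1}\cdot(J_t)\cdot\gamma_1\cdot\gamma_1^{-1},
$$
which is homotopic to $(J_t)$. The first and last inclusions only add collars to the two ends.
\end{proof}

\section{Reeb caps}\label{caps}

Barrett \cite{Ba} showed that the Reeb foliation of $S^3$ is not the Levi foliation of a smooth hypersurface in a complex surface. Here the Reeb leaves are instead totally real submanifolds of the complex leaves, and no such obstruction appears.

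\subsection{The hypersurface}
On $\C^n\times\C/\Z$, with coordinates $(z,\theta)$, put $q=z_1^2+\dots+z_n^2$, and let
$$
N=\{x\in\R^n:|x|^2\le4\}\times\R/\Z.
$$
Put $g(q)=\exp\frac1{1-q}$. For real $r>-1/2$ and $|y|<1$ define
$$
k(r,y)=\begin{cases}1-\dfrac1{\log(g(r)+iy)}&\text{if }r<1,\\[2mm] r&\text{if }r\ge1.\end{cases}
$$
For $r<1$ we have $\Re k<1$ and
\begin{equation}\label{gk}
g(k(r,y))=g(r)+iy.
\end{equation}
Moreover
$$
k(r,y)-r=(1-r)-\frac{1-r}{1+(1-r)\log(1+iy/g(r))},
$$
and all derivatives of the right-hand side tend to $0$ as $r\uparrow1$. So $k$ is smooth, and $k(r,0)=r$.

For $|y|$ small, the curve $r\mapsto k(r,y)$ is therefore a graph $\Im q=m(\Re q,y)$ over $\Re q>-1/4$. The function $m$ is smooth, $m(r,0)=0$, and $m(r,y)=0$ for $r\ge1$. By \eqref{gk}, $\p_ym(r,0)=1/g'(r)>0$ for $r<1$. Define
$$
H=\{(z,\theta):\Im q=m(\Re q,\Im\theta)\}.
$$

\begin{lemma}\label{levi}
The set $H$ contains $N$ and, near $N$, is a smooth Levi flat hypersurface. It is real analytic outside the leaf $\{q=1\}$, and it coincides with $\{\Im q=0\}$ where $\Re q\ge1$.
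\end{lemma}

\begin{proof}
At a point $(x,\theta)\in N$ the defining function has differential
$$
2\sum_j x_j\,d\Im z_j-\p_ym(|x|^2,0)\,d\Im\theta.
$$
The first term is nonzero if $x\ne0$, and the second if $x=0$. So $H$ is smooth near $N$.

Where $\Re q>1$, $H$ is the zero set of $\Im q$. Where $\Re q<1$, \eqref{gk} shows that $H$ is an open part of the zero set of $\Im(g(q)-\theta)$. Both functions are pluriharmonic with nonzero differential. So the Levi form vanishes on a dense subset of $H$, and hence everywhere.
\end{proof}

In $\{\Re q<1\}$ the leaves are given by $g(q)-\theta=\text{const}$. They cut out a Reeb component on $N$.

\subsection{The cap}
For $\e>0$ consider the strictly plurisubharmonic function
$$
\psi=\e^{-2}\big(|\Im z|^2+|\Im\theta|^2\big)-1.
$$
On $\{\Re q>1\}$ we use the holomorphic coordinates $(w,\theta,q)$, where $w=z/\sqrt q$ belongs to the quadric $Q=\{w_1^2+\dots+w_n^2=1\}$. For real $q=r>1$, the function $\psi$ becomes
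$$
\psi_r(w,\theta)=\e^{-2}\big(r|\Im w|^2+|\Im\theta|^2\big)-1.
$$
This is a strictly plurisubharmonic exhaustion of $Q\times\C/\Z$, and $0$ is a regular value of it.

We now make the family $\psi_r$ stationary near $r=4$. Choose a smooth nondecreasing $\sigma$ with $\sigma(r)=r$ for $r\le3$ and $\sigma=4$ near $4$. Choose a smooth $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,2]$ and $\beta=1$ on $[5/2,\infty)$. On $\{\Re q\le4\}$ put
\begin{equation}\label{Phi}
\Phi=(1-\beta(\Re q))\,\psi+\beta(\Re q)\,\psi_{\sigma(\Re q)}(w,\theta).
\end{equation}
The set $\{\Phi\le0,\ |\Im q|\le1\}$ is compact. On $H$ we have $\Phi=\psi$ for $\Re q\le3$, and $\Phi=\psi_{\sigma(q)}$ for $3\le q\le4$. In particular $\Phi$ is strictly plurisubharmonic on the leaves.

The \emph{cap} is $R=H\cap\{\Phi\le0,\ \Re q\le4\}$. Its \emph{end} is the Stein domain $R\cap\{q=4\}=\{\psi_4\le0\}$.

\begin{proposition}\label{cap}
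If $\e$ is small enough, then
\begin{itemize}
\item[i)] there is a diffeomorphism $N\times D^n\to R$ taking $\p N\times D^n$ onto the end;
\item[ii)] the transverse bundle of $R$ has a metric $\lambda^0$, equal to $dq^2$ where $\Re q\ge2$, such that $(1-\Phi)/\lambda^0_j$ is strictly plurisuperharmonic on the leaves.
\end{itemize}
\end{proposition}

\begin{proof}
i) Near $N$, the set $H\cap\{\Re q\le4\}$ is a manifold with boundary $H\cap\{q=4\}$, and $N$ is a neat submanifold of codimension $n$. The function $|\Im z|^2+|\Im\theta|^2$ has a nondegenerate minimum along $N$. Its small sublevel sets are therefore tubular neighbourhoods of $N$. They are trivial disc bundles, since the normal bundle is orientable and $N\simeq S^1$. Passing from $\psi$ to $\Phi$ only reparametrizes the isotopy $\{\psi_r\le0\}$, $3\le r\le4$.

ii) Fix $\lambda^0$ before choosing $\e$. Where $\Re q\ge2$ it is constant on plaques, and the claim is clear. Where $\Re q\le2$ we have $\Phi=\psi$. With $h=1/\lambda_j^0$, in finitely many fixed charts,
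$$
i\p\bar\p\big((1-\psi)h\big)=-h\,i\p\bar\p\psi-2\Re(i\p\psi\wedge\bar\p h)+(1-\psi)\,i\p\bar\p h
$$
along the leaves. The first term is negative definite and of size $\e^{-2}$. On $R$ the second is $O(\e^{-1})$ and the third is $O(1)$.
\end{proof}

We fix such an $\e$ from now on.

\section{A splitting theorem}\label{split}

This section is purely topological. Its argument is related to the classical decompositions of manifolds as doubles (see \cite{Wi}). Its goal is the following.

\begin{theorem}\label{dec}
Let $n\ge3$. Let $M$ be a compact connected oriented $(2n+1)$-manifold with a handle decomposition whose indices are at most $n+1$. Then
$$
M=R_-\cup B_-\cup B_0\cup B_+\cup R_+,
$$
where $B_-,B_0,B_+$ are blocks and each of $R_\pm$ is a finite disjoint union of copies of $N\times D^n$. Consecutive terms are glued along their ends, the end of $N\times D^n$ being $\p N\times D^n$. The ends of $B_0$ are disjoint unions of copies of $S^n\times D^n$.
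\end{theorem}

We write $I=[0,1]$ and begin with two lemmas. The first is standard.

\begin{lemma}\label{prod}
Let $n\ge3$. A compact connected $(2n+1)$-manifold built from handles of index at most $n$ is diffeomorphic to $V\times I$, where $V$ is a $2n$-manifold built from handles of index at most $n$.
\end{lemma}

\begin{proof}
Start with a single $0$-handle and argue by induction. Let a $k$-handle, $1\le k\le n$, be attached to $M'=V\times I$.

The pair $(V,\p V)$ is $(n-1)$-connected and $(M',\p M')$ is $n$-connected. So the attaching sphere $S^{k-1}$ is homotopic in $\p M'$ to a sphere in $\p V\times\{1/2\}$. By general position we may take the latter embedded, and the two spheres are isotopic, because $2(k-1)+2\le2n$.

Read in the given framing, the direction of $I$ is a map $S^{k-1}\to S^{2n-k}$. It is null-homotopic since $k-1<2n-k$. So the framing is isotopic to the product of a framing in $\p V$ with $I$. The new manifold is then $(V\cup k\text{-handle})\times I$.
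\end{proof}

\begin{lemma}\label{disc}
Let $V$ be as in Lemma \ref{prod}. Write $\p(V\times I)=V_-\cup V_+$, where the copies $V_\pm$ of $V$ meet along $\p V\times\{1/2\}$. Any finite family of disjoint embedded $n$-spheres $a_j\subset\p(V\times I)$ can be moved by an ambient isotopy so that each $a_j$ is transverse to $\p V_-$ and meets $V_-$ in a single disc.
\end{lemma}

\begin{proof}
In general position the spheres miss the cores of the handles of $V_-$ of index less than $n$, and meet the cores of the $n$-handles transversally. Push radially away from the cores. Then $a_j\cap V_-$ becomes a finite union of disjoint discs, parallel to the cocores. If there is no disc, create one by pushing a finger of $a_j$ into $V_-$.

Suppose that $a_j\cap V_-$ has at least two discs. Join two of them by an arc $\gamma$ in the connected manifold $a_j\cap V_+$. The pair $(V_+,\p V_+)$ is $2$-connected, so $\gamma$ and an arc in $\p V_+$ together bound a disc $\Delta\subset V_+$. Since $2+n<2n$, we may take $\Delta$ embedded and meeting the spheres only in $\gamma$.

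Push a neighbourhood of $\gamma$ in $a_j$ across $\Delta$. This adds to $a_j\cap V_-$ a band $\gamma\times D^{n-1}$ joining the two discs, so they are replaced by one. The other spheres are not affected. Finitely many such steps complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Order the handles by index. After adding a cancelling pair we may assume that there are $r\ge1$ handles of index $n+1$. By Lemma \ref{prod}, they are attached to $V\times I$ along framed spheres $a_1,\dots,a_r$.

\emph{Cutting the top handles.} By Lemma \ref{disc} we may assume that
$$
a_j=(D_j^-\times\{0\})\cup(e_j\times I)\cup(D_j^+\times\{1\}),
$$
where $D_j^\pm$ are properly embedded $n$-discs in $V$ with common boundary $e_j\subset\p V$. We may also assume that the attaching map of the handle is a product over $e_j\times I$.

Cut the core $D^{n+1}$ of the $j$-th handle by two parallel hyperplanes into a slab $D^n\times I$ and two balls. The slab contributes $s_j\times I$, where $s_j$ is an $n$-handle attached to $V$ along $e_j$. Put
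$$
V'=V\cup s_1\cup\dots\cup s_r,\qquad S_j^\pm=D_j^\pm\cup\operatorname{core}(s_j).
$$
Then $M$ is obtained from $V'\times I$ by attaching $2r$ handles of index $n+1$, along the framed spheres $S_j^-\times\{0\}$ and $S_j^+\times\{1\}$. For each sign the $r$ spheres are disjoint. The cocore of $s_j$ meets $S_j^\pm$ transversally in one point and misses $S_l^\pm$ for $l\ne j$.

\emph{The middle block.} Let $A^\pm\subset\Int V'$ be the union of the attaching regions $S_j^\pm\times D^n$. We claim that $B_0=(V';A^-,A^+)$ is a block.

Let $W=V'\setminus\Int A^\pm$. The pairs $(V',\p V')$ and $(V',W)$ are $(n-1)$-connected. Since $n\ge3$, the manifolds $\p V'$, $W$ and $V'$ have the same fundamental group. As a module over this group, $\pi_n(V',W)$ is generated by the normal discs of the spheres $S_j^\pm$, and these are the images of the cocores of the $s_j$. So $\pi_n(V',\p V')\to\pi_n(V',W)$ is onto. The exact sequence
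$$
\pi_{k+1}(V',\p V')\to\pi_{k+1}(V',W)\to\pi_k(W,\p V')\to\pi_k(V',\p V')
$$
now shows that $(W,\p V')$ is $(n-1)$-connected. As $n-1\le2n-4$, Theorem \ref{wall} shows that $W$ is obtained from $\p A^\pm$ by attaching handles of index at most $n$. This proves the claim.

\emph{The outer blocks.} It remains to decompose each of the $2r$ handles $D^{n+1}\times D^n$. The ball $D^{n+1}$ is obtained from $N\cong D^n\times S^1$ by attaching one $2$-handle. So $D^{n+1}=N\cup U$, where $U$ is a cobordism from $\p N$ to $S^n$ consisting of one handle of index $2$. Seen from $S^n$, it consists of one handle of index $n-1$.

Let $Y=U\times D^{n-1}$. Multiply collars of the two boundary components of $U$ by $D^{n-1}$ and shrink them into $\Int Y$. We get domains $C\cong S^n\times D^n$ and $C'\cong\p N\times D^n$. The manifold $Y$ is obtained from $C$ by one $(n-1)$-handle, and from $C'$ by one $2$-handle. So $(Y;C,C')$ is a block.

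Now $Y\times I\cong U\times D^n$. An isotopy supported near $\p U\times D^n$ slides the two ends across the corners of $U\times I$ onto $S^n\times D^n$ and $\p N\times D^n$. Hence each handle is the union of this block and a copy of $N\times D^n$. The $r$ upper handles give $B_+\cup R_+$. The $r$ lower ones, with the interval reversed, give $R_-\cup B_-$.
\end{proof}

\section{An existence theorem}\label{exist}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $n\ge3$, let $M$ be a compact connected orientable manifold of dimension $2n+1$ with nonempty boundary, and let $X=\Int M$. The following conditions are equivalent:
\begin{itemize}
\item[a)] $X$ is diffeomorphic to a smooth closed Levi flat hypersurface of a Stein manifold of dimension $n+1$;
\item[b)] $X$ is diffeomorphic to a smooth closed Levi flat submanifold of type $(n,1)$ of some $\C^K$;
\item[c)] $X$ carries a strongly $1$-complete semiholomorphic foliation of type $(n,1)$;
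\item[d)] $X$ carries a tangentially $1$-complete semiholomorphic foliation of type $(n,1)$;
\item[e)] $M$ has an almost contact structure and $(M,\p M)$ is $(n-1)$-connected.
\end{itemize}
When they hold, every almost contact structure on $X$ is homotopic to that of a hypersurface as in {\rm a)} which is strongly $1$-complete and is real analytic outside finitely many leaves.
\end{theorem}

By Theorem \ref{wall} and its converse, the connectivity condition in e) says exactly that $M$ has a handle decomposition with indices at most $n+1$.

\begin{proof}
The embedding theorem for Stein manifolds gives a)$\Rightarrow$b). The function $|z|^2$ gives b)$\Rightarrow$d), and c)$\Rightarrow$d) is trivial.

Assume d). The foliation gives an almost contact structure. Perturb the exhaustion $\phi$ to a Morse function that is still strictly plurisubharmonic on the leaves. At a critical point its Hessian has at least $n$ positive eigenvalues along the leaf, so the index is at most $n+1$. For a regular value $c$, the pair $(\{\phi\le c\},\{\phi=c\})$ is thus $(n-1)$-connected, and so is $(X,\{\phi\ge c\})$.

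Take $c$ so large that $\{\phi\ge c\}$ lies in a collar of $\p M$. An element of $\pi_k(M,\p M)$, $k\le n-1$, is represented by a disc in $X$ with boundary in $\{\phi\ge c\}$. This disc can be compressed into $\{\phi\ge c\}$, and hence into the collar. So e) holds.

It remains to prove the last assertion under hypothesis e), since it implies a) and c). Fix an almost contact structure $\xi$ on $M$, and orient $M$ accordingly.

\smallskip
\emph{Step 1: the foliation.} Decompose $M$ as in Theorem \ref{dec}. Give the blocks $B_-,B_0,B_+$ a common time coordinate $t\in[-1,1]$.

Identify each component of $R_\pm$ with the cap $R$ of Section \ref{caps}. Put $\tau=5-q$ on $R_+$ and $\tau=q-5$ on $R_-$, so that $\tau$ continues $t$ across the ends. Coorient the Levi foliation of each cap so that $\tau$ increases in the positive direction near the end. This orients the cap. Composing with a reflection of $D^n$ if necessary, we choose the identifications to preserve orientation.

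The slices of the blocks and the leaves of the caps define a cooriented hyperplane field on $M$. By Remark \ref{plane} we may assume that it is the hyperplane field of $\xi$.

On a cap, $\xi$ and the Levi distribution give two complex structures on the same oriented bundle. They are homotopic, because $R\simeq S^1$ and $SO(2n)/U(n)$ is connected and simply connected. So we may assume that they coincide. By (S1) we may also assume that $\xi$ makes the ends of $B_0$ Stein domains.

Proposition \ref{real} now applies to each of the three blocks. We obtain a chain over $[-1,1]$ whose ends are the ends of the caps, with defining function $\psi_4$. Let $\overline X$ be the union of its total space and the caps. Then $\overline X$ is diffeomorphic to $M$, and its almost contact structure is homotopic to $\xi$. The functions $\Phi$ of the strips and caps fit together, and we identify $X$ with $\{\Phi<0\}\subset\overline X$.

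The function $-1/\Phi$ is an exhaustion of $X$, strictly plurisubharmonic on the leaves. Extend the metric $\lambda^0$ of Proposition \ref{cap} by $dt^2$ over the chain, and put $\lambda=\lambda^0/(1-\Phi)$. Then $1/\lambda_j$ is strictly plurisuperharmonic on the leaves. This holds on the caps by Proposition \ref{cap}, and on the chain because $\lambda^0$ is constant on the leaves there. So $X$ is strongly $1$-complete.

\smallskip
\emph{Step 2: the ambient manifold.} Complexify each strip $Z\times[a,b]$ to
$$
Z\times\{\tau\in\C:a\le\Re\tau\le b\},
$$
and extend $\Phi$ by $\Phi(z,\tau)=\Phi(z,\Re\tau)$. For each cap take its ambient space $\{\Re q\le4\}\subset\C^n\times\C/\Z$, with the holomorphic function $\tau$ of Step 1 and the function \eqref{Phi}.

Near a junction, the two adjacent pieces are products of a complex manifold with a vertical band in the $\tau$-plane, and $\Phi$ does not depend on $\tau$. So the sets $\{\Phi<0\}$ of the pieces glue to a complex manifold $\widetilde X$ of dimension $n+1$. It is Hausdorff, because two points with the same $\Re\tau$ lie in a common piece. The function $\tau$ is holomorphic on $\widetilde X$, and $X$ is a closed Levi flat hypersurface of $\widetilde X$. By Lemma \ref{levi}, $X$ is real analytic outside the leaves $\{q=1\}$ of the caps. We record that
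\begin{itemize}
\item $X=\{\Im\tau=0\}$ where $|\Re\tau|\le4$;
\item $\Phi=\psi$ is strictly plurisubharmonic where $|\Re\tau|\ge3$.
\end{itemize}

\smallskip
\emph{Step 3: a Stein neighbourhood.} Choose a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[-3,3]$ and $\chi=0$ outside $(-7/2,7/2)$. For a constant $L>0$ put
$$
\Psi=\Phi+L\,\chi(\Re\tau)(\Im\tau)^2.
$$
At the points of $\overline X$ with $|\Re\tau|\le7/2$, computing in the pieces, we have
$$
i\p\bar\p\Psi=i\p\bar\p\Phi+\tfrac L2\,\chi(\Re\tau)\,i\,d\tau\wedge d\bar\tau.
$$
Where $\chi<1$ the first term is positive definite. Where $\chi=1$ it is positive definite on $\ker d\tau$. By compactness, for large $L$ the sum is positive definite at all these points.

In each piece the set $\{\Phi\le0,\ |\Im\tau|\le1\}$ is compact. Hence, for small $\delta>0$, $\Psi$ is strictly plurisubharmonic at every point of
$$
\{\Phi\le0,\ |\Re\tau|\le7/2,\ |\Im\tau|\le\delta\}.
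$$
It is also strictly plurisubharmonic where $|\Re\tau|\ge7/2$, since there $\Psi=\psi$. Let
\begin{gather*}
G=\{\tau\in\C:|\Im\tau|<\delta\ \text{ or }\ |\Re\tau|>15/4\},\\
\Omega=\{p\in\widetilde X:\Psi(p)<0,\ \tau(p)\in G\}.
\end{gather*}
Then $\Psi$ is strictly plurisubharmonic on $\Omega$. On $X$ we have $\Psi=\Phi<0$ and $\tau\in G$. So $X\subset\Omega$, and $X$ is closed in $\Omega$.

Like every plane domain, $G$ has a smooth subharmonic exhaustion $u$. In each piece the set $\{\Psi\le0,\ \tau\in\overline G\}$ is compact; for the caps this uses the compactness of $\{\psi\le0,\ \Re q\le4\}$. Therefore
$$
-\log(-\Psi)+u\circ\tau
$$
is a strictly plurisubharmonic exhaustion of $\Omega$. By Grauert's theorem $\Omega$ is Stein.
\end{proof}

\begin{corollary}\label{ex}
Let $n\ge3$ and let $P$ be a compact connected stably parallelizable $(n+1)$-manifold without boundary. Then $P\times\R^n$ is diffeomorphic to a smooth closed Levi flat hypersurface of a Stein manifold.
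\end{corollary}

\begin{proof}
The manifold $P\times D^n$ is parallelizable, and $(P\times D^n,P\times S^{n-1})$ is $(n-1)$-connected.
\end{proof}

\section{The real analytic case}\label{ancase}

The hypersurfaces of Theorem \ref{main} fail to be real analytic along the boundary leaves of the Reeb components. In general this cannot be avoided.

\begin{theorem}\label{hom2}
Let $X$ be a simply connected, real analytic, tangentially $1$-complete semiholomorphic foliation of type $(n,1)$, $n\ge1$. Then $H_j(X;\Gamma)=0$ for every $j>n$ and every abelian group $\Gamma$.
\end{theorem}

\begin{theorem}\label{anal}
Let $M$ and $X$ be as in Theorem \ref{main}, with $M$ simply connected. Conditions {\rm a)--d)}, with the submanifold or foliation required to be real analytic, are each equivalent to
\begin{itemize}
\item[e$'$)] $M$ has an almost contact structure and $(M,\p M)$ is $n$-connected.
\end{itemize}
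\end{theorem}

The proofs need two lemmas. The first is in the spirit of the classical results on first integrals of plane foliations (see \cite{HR}); we include a proof.

\begin{lemma}\label{form}
Let a smooth cooriented foliation of codimension one have no closed transversal. Then, near any compact set $K$, it is defined by a smooth nowhere vanishing closed $1$-form.
\end{lemma}

\begin{proof}
Since there is no closed transversal, a leaf meets a foliation box in at most one plaque. Choose nested boxes
$$
U_i^0\Supset U_i^1\Supset\dots\Supset U_i^m,\qquad 1\le i\le m,
$$
such that the $U_i^m$ cover $K$. Let $T_i^s\subset T_i^0$ be the interval of plaques of $U_i^s$.

Call $x\in T_i^s$ and $y\in T_j^s$ \emph{$s$-related} if the corresponding plaques are joined by a sequence of consecutively intersecting plaques of the boxes $U_l^s$. This is an equivalence relation. For given $i$ and $j$ it is the graph of a diffeomorphism between open sets, which sends $x$ to the unique point of $T_j^0$ on the same leaf. A shortest joining sequence uses each box at most once. Hence a limit of $(s+1)$-related pairs is $s$-related.

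We construct by induction positive smooth densities $\mu_1,\dots,\mu_k$ on $T_1^0,\dots,T_k^0$ that agree at $k$-related points. Choose $\mu_1$ arbitrarily.

Given $\mu_1,\dots,\mu_k$, let $O^s\subset T^0_{k+1}$ be the open set of points that are $s$-related to a point of $T_1^s\sqcup\dots\sqcup T_k^s$. By transitivity, transporting $\mu_1,\dots,\mu_k$ gives a well defined positive smooth density on $O^k$. The set $O^{k+1}$ is relatively compact in $O^k$. So there is a positive smooth density $\mu_{k+1}$ on $T^0_{k+1}$ that equals the transported one on $O^{k+1}$. This completes the inductive step.

With the coorientation, the $\mu_i$ define closed $1$-forms on the boxes $U_i^m$, and these agree on overlaps.
\end{proof}

\begin{lemma}\label{simple}
Let $X$ be a semiholomorphic foliation of type $(n,1)$. Let $X_c=\{\phi\le c\}$ be a compact regular sublevel set of a function that is strictly plurisubharmonic on the leaves. Suppose that near $X_c$ there is a smooth submersion $f$ to $\R$ which is constant on plaques. Then $X_c$ has the homotopy type of a complex of dimension at most $n$.
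\end{lemma}

\begin{proof}
After a small perturbation of $\phi$, which does not change the diffeomorphism type of $X_c$, we may assume that $f|_{\p X_c}$ is a Morse function.

The function $f$ has no critical points in $X_c$. By Morse theory for manifolds with boundary \cite{Br}, $X_c$ is homotopy equivalent to a complex with one cell for each point $p\in\p X_c$ at which $df=-\mu\,d\phi$ with $\mu>0$. The dimension of this cell is the index of $f|_{\p X_c}$ at $p$.

At such a point, $T_p\p X_c$ is the tangent space of the leaf $\Lambda$ through $p$. The Hessian of $f|_{\p X_c}$ is the restriction to this space of the Hessian of $f+\mu\phi$. Since $f$ is constant on $\Lambda$ near $p$, it equals $\mu$ times the Hessian of $\phi|_\Lambda$. Its index is therefore at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom2}]
The foliation is coorientable. By Haefliger's theorem \cite{Hae}, a real analytic foliation of codimension one has no null-homotopic closed transversal. So $X$ has no closed transversal at all.

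Let $c$ be a regular value of the exhaustion $\phi$. The components of $X_c$ have finitely generated fundamental groups and $X$ is simply connected. So there is $c'>c$ such that every loop in $X_c$ is null-homotopic in $X_{c'}$. Lemma \ref{form}, applied to $K=X_{c'}$, gives a closed $1$-form which is exact near $X_c$. By Lemma \ref{simple}, $H_j(X_c;\Gamma)=0$ for $j>n$. We conclude by passing to the direct limit over $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anal}]
As in Theorem \ref{main}, each of the real analytic conditions implies the real analytic form of d). Assume the latter. By Theorem \ref{main}, $M$ is almost contact and $(M,\p M)$ is $2$-connected, so $\p M$ is simply connected.

By Theorem \ref{hom2} and the universal coefficient theorem, $H^j(M;\Z)=0$ for $j>n$. Lefschetz duality gives $H_k(M,\p M;\Z)=0$ for $k\le n$. The relative Hurewicz theorem then gives e$'$).

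Conversely, assume e$'$). Since $n\le(2n+1)-4$, Theorem \ref{wall} shows that $M$ is built from handles of index at most $n$. By Lemma \ref{prod}, $M\cong V\times I$, where $V$ is built from handles of index at most $n$. By Remark \ref{plane}, $V$ is almost complex, and by (S1) it has a Stein structure $(J,\varphi)$.

Then $X\cong\Int V\times\R$ is a real analytic closed Levi flat hypersurface of the Stein manifold $\Int V\times\C$. It is strongly $1$-complete, with exhaustion $t^2-1/\varphi$ and metric $dt^2/(1-\varphi)$. So the real analytic forms of a) and c) hold, and those of b) and d) follow.
\end{proof}

\begin{corollary}
For $n\ge3$, the manifold $S^{n+1}\times\R^n$ carries a smooth strongly $1$-complete semiholomorphic foliation of type $(n,1)$, but no real analytic tangentially $1$-complete one.
\end{corollary}

\begin{proof}
Combine Corollary \ref{ex} with Theorems \ref{main} and \ref{hom2}.
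\end{proof}

\end{document}
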